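\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Valiron and Abel equations]{The Valiron and Abel Equations for Holomorphic Self-Maps in Several Complex Variables}
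\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Valiron, Pommerenke and Baker--Pommerenke, every
holomorphic self-map $f$ of the disc without fixed points has a
holomorphic solution of $F\circ f=F+1$. We show that the hyperbolic
half of this theory extends to all complex manifolds, and that the
parabolic half fails in dimension two. A Laplace transform along
forward orbits solves the Valiron equation on any connected complex
manifold, with the optimal multiplier. This covers all hyperbolic
self-maps of bounded convex domains. For parabolic maps of the ball,
the same transform solves the Abel equation up to an arbitrarily
small error. The error cannot be removed: in every dimension
$n\ge2$ we give an explicit parabolic self-map of the ball, and of
the polydisc, with no locally bounded Abel function and no
nonconstant holomorphic semiconjugacy to an injective map.
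\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:introduction}

Let $f$ be a holomorphic self-map of a connected complex manifold
$X$. The Abel equation
\begin{equation}\label{eq:abel}
F\circ f=F+1
\end{equation}
asks for a function that turns $f$ into a translation. A holomorphic
solution is called an \emph{Abel function}. It can exist only if $f$
has no fixed point. The multiplicative counterpart of
\eqref{eq:abel} is the Valiron equation
\begin{equation}\label{eq:valiron}
\Theta\circ f=\lambda\Theta,\qquad
\Theta\in\OO(X),\quad \Re\Theta>0,
\end{equation}
where $\lambda>0$. If $\lambda\ne1$, then $\log\Theta/\log\lambda$
is an Abel function.

The relevant invariant is the speed at which orbits escape. With
$c_X$ the Carath\'eodory pseudodistance and $o\in X$, put
\begin{equation}\label{eq:rate}
r(f)=\lim_{m\to\infty}\frac{c_X(o,f^m(o))}{m},
\qquad \Lambda(f)=e^{2r(f)}.
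\end{equation}
On a bounded convex domain, $c_X$ equals the Kobayashi distance, so
$r(f)$ is the divergence rate of Arosio--Bracci
\cite{ArosioBracci}. A self-map of such a domain without fixed
points is \emph{hyperbolic} if $r(f)>0$ and \emph{parabolic} if
$r(f)=0$.

In the disc the theory is complete. Valiron \cite{Valiron} solved
\eqref{eq:valiron} with $\lambda=\Lambda(f)$ for hyperbolic maps.
Pommerenke \cite{Pommerenke} and Baker--Pommerenke
\cite{BakerPommerenke} solved \eqref{eq:abel} for parabolic maps.
These results are unified in Cowen's linear fractional model
\cite{Cowen}.

In the ball $\B^n$, equation \eqref{eq:valiron} was solved under
additional hypotheses by Bracci, Gentili and Poggi-Corradini
\cite{BGP} and by Jury \cite{Jury}. The canonical models of
Arosio--Bracci \cite{ArosioBracci} and Arosio \cite{Arosio} removed
these hypotheses. That method also applies to the polydisc
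\cite{ArosioGumenyuk} and to strongly convex domains \cite{AAG}.
It semiconjugates $f$ to an automorphism of a Kobayashi hyperbolic
manifold. It yields no Abel function when this automorphism has a
fixed point, which already happens for the maps treated by
Baker--Pommerenke. Bayart \cite{Bayart} studied whether self-maps of
the ball are semiconjugate to the linear fractional maps of
Cowen--MacCluer \cite{CowenMacCluer}, and obtained such models under
regularity assumptions at the Denjoy--Wolff point. As far as we
know, the following two questions have remained open.

\begin{problem}\label{prob:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Is \eqref{eq:valiron} solvable with $\lambda=\Lambda(f)$ for
every hyperbolic self-map of every bounded convex domain?
\item Does every parabolic self-map of $\B^n$ or $\D^n$ have an Abel
function? Does it at least have a nonconstant holomorphic
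semiconjugacy to an injective linear fractional map?
\end{enumerate}
\end{problem}

We answer (a) affirmatively and both parts of (b) negatively.

Our starting point is a construction of Ganguly
\cite[Proposition~3.2 and Lemma~3.4]{Ganguly}, introduced for
K\"ahler--Ricci solitons. There a nonnegative plurisubharmonic
function is integrated along a flow against an exponential weight.
The integral is an eigenfunction of the flow, and positivity keeps
it from vanishing. For a noninvertible map only the forward half of
this Laplace transform exists, and it is an eigenfunction only up
to an error term. We apply it to holomorphic functions with positive
real part and let the parameter tend to the edge of the region of
convergence, where the error becomes negligible. This last step
follows the resolvent proof of the Perron--Frobenius theorem
\cite{Bonsall}. The use of a slowly growing weight to force
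divergence is due to Patterson \cite{Patterson}.

\begin{theorem}\label{thm:valiron}
Let $f$ be a holomorphic self-map of a connected complex manifold
$X$, and put $\Lambda=\Lambda(f)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation \eqref{eq:valiron} has a solution if and only if
$\Lambda^{-1}\le\lambda\le\Lambda$.
\item Suppose that $\Lambda>1$, and let $\mathcal F$ be a family of
pairwise commuting holomorphic self-maps of $X$ containing $f$.
Then \eqref{eq:valiron} has a solution with $\lambda=\Lambda$ such
that, for every $h\in\mathcal F$,
$\Theta\circ h=\lambda_h\Theta$ for some $\lambda_h>0$.
\end{enumerate}
\end{theorem}

No hyperbolicity, homogeneity or boundary regularity of $X$ is
assumed. For a continuous semigroup $\{\Phi_t\}_{t\ge0}$ with
$\Lambda(\Phi_1)=\Lambda>1$, part (ii) gives
$\Theta\circ\Phi_t=\Lambda^t\Theta$, since the multiplier is
continuous and multiplicative in $t$.

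\begin{corollary}\label{cor:convex}
Let $\Omega\Subset\C^n$ be a convex domain, or a strongly
pseudoconvex domain with $C^2$ boundary, with Kobayashi distance
$k_\Omega$. Let $f$ be a holomorphic self-map of $\Omega$ with
\[
r=\lim_{m\to\infty}\frac{k_\Omega(o,f^m(o))}{m}>0 .
\]
Then \eqref{eq:valiron} has a solution with $\lambda=e^{2r}$. The
map $f$ has an Abel function with values in a horizontal strip of
width $\pi/(2r)$, and none with values in a narrower one. If
$\Omega$ is convex and $f$ is an automorphism, then
$\Omega/\langle f\rangle$ is a Stein manifold.
\end{corollary}

For bounded homogeneous domains, all discrete cyclic quotients are
Stein by Miebach's theorem \cite{Miebach}. In
\cite[Proposition~3.5]{Ganguly} an Abel function is obtained from a
Stein quotient. Here the implication runs the other way.

When $r(f)=0$, the logarithm of the transform solves
\eqref{eq:abel} approximately.

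\begin{theorem}\label{thm:approximate}
Let $f$ be a holomorphic self-map of a connected complex manifold
$X$. Suppose that some $g\in\OO(X)$ with $\Re g>0$ satisfies
$|g(f^m(o))|\to\infty$. Then there are $F_j\in\OO(X)$ such that
\[
F_j\circ f-F_j\longrightarrow1\quad\text{locally uniformly on }X.
\]
The hypothesis holds for every self-map of $\B^n$ without fixed
points.
\end{theorem}

If the functions $F_j-F_j(o)$ were locally bounded, Montel's theorem
would give an Abel function. Their oscillation measures, roughly,
how many steps one orbit gains on another. This suggests how to
obstruct \eqref{eq:abel}: let nearby orbits gain arbitrarily many
steps on each other, and then make orbits merge.

For $n\ge2$, write $(w,z)=(w,z_1,\ldots,z_{n-1})$ and put
\[
\mathcal S^n=\{(w,z)\in\C^n:\Re w>|z|^2\},\qquad
\mathcal Q^n=\{w\in\C:\Re w>0\}\times\D^{n-1}.
\]
These domains are biholomorphic to $\B^n$ and $\D^n$, respectively.
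Fix integers $a_j$ and define a Blaschke product by
\begin{equation}\label{eq:blaschke}
a_1=2,\qquad a_{j+1}\ge\exp\bigl(\exp(a_j^3)\bigr),\qquad
B(w)=\prod_{j\ge1}\left(\frac{a_j^2-w}{a_j^2+w}\right)^{2}.
\end{equation}

\begin{theorem}\label{thm:counterexample}
Let $n\ge2$, and let $D$ be $\mathcal S^n$ or $\mathcal Q^n$. The
formula
\begin{equation}\label{eq:map}
f(w,z)=\bigl((\sqrt w+1)^2+z_1,\ B(w)\,z\bigr)
\end{equation}
defines a parabolic self-map of $D$ whose Jacobian determinant is
not identically zero. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No locally bounded function $F:D\to\C$ satisfies
\eqref{eq:abel}.
\item Let $Z$ be a complex manifold and let $\psi:Z\to Z$ be
injective. Every holomorphic map $\sigma:D\to Z$ with
$\sigma\circ f=\psi\circ\sigma$ is constant.
\end{enumerate}
\end{theorem}

Thus no enlargement of the class of injective model maps restores
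the linear fractional model in the ball. Moreover, every holomorphic
eigenfunction of composition with $f$ is constant.

\begin{corollary}\label{cor:symmetric}
Let $D$ be a bounded symmetric domain of positive dimension. Every
holomorphic self-map of $D$ without fixed points has an Abel
function if and only if $D$ is biholomorphic to the disc.
\end{corollary}

Section~\ref{sec:preliminaries} collects the facts we need about
functions with positive real part. Section~\ref{sec:transform}
introduces the transform and proves Theorems~\ref{thm:valiron}
and~\ref{thm:approximate}. Section~\ref{sec:example} studies the
real orbits of \eqref{eq:map} and proves
Theorem~\ref{thm:counterexample}; it can be read independently of
Section~\ref{sec:transform}. Section~\ref{sec:applications} deduces
the two corollaries.

\section{Conventions and Preliminaries}\label{sec:preliminaries}

Complex manifolds are Hausdorff and second countable, and $\OO(X)$
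carries the topology of locally uniform convergence. We write $f^m$
for the $m$th iterate of $f$. On the half-plane
$\HH=\{\zeta\in\C:\Re\zeta>0\}$, logarithms and powers are principal
branches. The Poincar\'e distance $\rho$ of $\HH$ is induced by
$|d\zeta|/(2\Re\zeta)$, so $\rho(1,t)=\frac12\log t$ for $t\ge1$.

For a connected complex manifold $X$ with base point $o$, put
\[
\PP=\{g\in\OO(X):\Re g>0\},\qquad \PP_o=\{g\in\PP:g(o)=1\}.
\]
The Carath\'eodory pseudodistance is
$c_X(x,y)=\sup_{g\in\PP}\rho(g(x),g(y))$. It is finite and
continuous, and holomorphic maps do not increase it
\cite{JarnickiPflug}. The differentials of $\log\Re\zeta$ and
$\log|\zeta|$ are bounded by $|d\zeta|/\Re\zeta$. Hence every
$g\in\PP$ satisfies the Harnack inequalities
\begin{equation}\label{eq:harnack}
\Re g(x)\le e^{2c_X(x,y)}\Re g(y),\qquad
|g(x)|\le e^{2c_X(x,y)}|g(y)|.
\end{equation}
By Montel's theorem and the minimum principle, $\PP_o$ is compact.
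An automorphism of $\HH$ carries any pair of points to a pair
$(1,t)$ with $t\ge1$. Consequently, for each $y\in X$,
\begin{equation}\label{eq:extremal}
g(y)=e^{2c_X(o,y)}\quad\text{for some }g\in\PP_o .
\end{equation}

For a holomorphic self-map $f$, the sequence $c_X(o,f^m(o))$ is
subadditive. The limit in \eqref{eq:rate} therefore exists and is
an infimum. It does not depend on $o$, by the triangle inequality.
In particular,
\begin{equation}\label{eq:fekete}
e^{2c_X(o,f^m(o))}\ge\Lambda(f)^m\qquad(m\ge0).
\end{equation}

\section{The Laplace Transform along Forward Orbits}
\label{sec:transform}

In this section $f$ is a holomorphic self-map of a connected complex
manifold $X$, and $\Lambda=\Lambda(f)\ge1$.

\subsection{The transform and its error term}

For $g\in\PP$ and $s>\Lambda$, define
\begin{equation}\label{eq:transform}
L_s=\sum_{m\ge0}s^{-m}\,g\circ f^m,\qquad
M_s=\sum_{m\ge0}(m+1)s^{-m}\,g\circ f^m .
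\end{equation}

\begin{lemma}\label{lem:transform}
Both series converge locally uniformly, their sums belong to $\PP$,
and
\begin{equation}\label{eq:shift}
L_s\circ f=s(L_s-g),\qquad M_s\circ f=s(M_s-L_s).
\end{equation}
If $\Re M_s(o)\to\infty$ as $s\downarrow\Lambda$, then
$\Re L_s/\Re M_s(o)\to0$ locally uniformly on $X$.
\end{lemma}

\begin{proof}
Since $c_X(o,f^m(x))\le c_X(o,f^m(o))+c_X(o,x)$,
inequality \eqref{eq:harnack} gives
\[
|g(f^m(x))|\le|g(o)|\,e^{2c_X(o,x)}\,e^{2c_X(o,f^m(o))}.
\]
The $m$th root of the last factor tends to $\Lambda<s$. This proves
convergence. All terms have positive real part, and \eqref{eq:shift}
follows by shifting the summation index.

Because $s>1$, for every integer $N\ge1$ we have
\[
\Re L_s(o)\le\sum_{m<N}\Re g(f^m(o))+\frac1N\Re M_s(o).
\]
Divide by $\Re M_s(o)$, let $s\downarrow\Lambda$, and then let
$N\to\infty$. This proves the last assertion at $o$. Applying
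\eqref{eq:harnack} to $L_s$ gives local uniform convergence.
\end{proof}

Positivity allows us to combine the extremal functions for all
points of an orbit into a single function.

\begin{lemma}\label{lem:divergent}
There is $g\in\PP$ for which $\Re M_s(o)\to\infty$ as
$s\downarrow\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:extremal} and \eqref{eq:fekete}, there are
$g_m\in\PP_o$ with $\Re g_m(f^m(o))\ge\Lambda^m$. The family $\PP_o$
is locally bounded, so
\[
g=\sum_{m\ge0}(m+1)^{-2}g_m
\]
belongs to $\PP$. Keeping one term gives
$\Re g(f^m(o))\ge(m+1)^{-2}\Lambda^m$. Hence
\[
\Re M_s(o)\ge\sum_{m\ge0}\frac{(\Lambda/s)^m}{m+1}
\longrightarrow\infty\qquad(s\downarrow\Lambda).\qedhere
\]
\end{proof}

\subsection{Eigenfunctions with positive real part}

\begin{proof}[Proof of Theorem~\ref{thm:valiron}]
Suppose that $\Theta$ solves \eqref{eq:valiron}. Then
$\Re\Theta(f^m(o))=\lambda^m\Re\Theta(o)$, and \eqref{eq:harnack}
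gives $m|\log\lambda|\le2c_X(o,f^m(o))$. Thus
$|\log\lambda|\le\log\Lambda$.

For the converse, the constant function $1$ settles the case
$\Lambda=1$. Assume that $\Lambda>1$, take $g$ from
Lemma~\ref{lem:divergent}, and put
\[
\Theta_s=\frac{M_s-\ii\Im M_s(o)}{\Re M_s(o)}\in\PP_o .
\]
By \eqref{eq:shift},
\[
\Re\Theta_s\circ f=s\Re\Theta_s-s\,\frac{\Re L_s}{\Re M_s(o)} .
\]
Along some sequence $s\downarrow\Lambda$, the functions $\Theta_s$
converge to a function $\Theta_*\in\PP_o$. The last term tends to
zero by Lemma~\ref{lem:transform}. Therefore the holomorphic
function $\Theta_*\circ f-\Lambda\Theta_*$ has zero real part, and
equals a constant $\ii\beta$ with $\beta\in\R$. The function
\[
\Theta=\Theta_*+\frac{\ii\,\beta}{\Lambda-1}\in\PP
\]
satisfies $\Theta\circ f=\Lambda\Theta$. For $-1\le\alpha\le1$, the
power $\Theta^\alpha$ belongs to $\PP$ and has multiplier
$\Lambda^\alpha$. This proves (i).

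For (ii), consider the nonempty closed convex set
\[
E_0=\{\Theta\in\PP:\Theta\circ f=\Lambda\Theta,\ \Re\Theta(o)=1\}.
\]
If $\Theta\in E_0$, then $\Theta-\ii\Im\Theta(o)\in\PP_o$. Hence
\[
(\Lambda-1)\Theta(o)=\Theta(f(o))-\Theta(o)
\]
is bounded on $E_0$, and $E_0$ is compact. Each $h\in\mathcal F$
commutes with $f$ and so induces a continuous map
\[
T_h:E_0\longrightarrow E_0,\qquad
T_h\Theta=\frac{\Theta\circ h}{\Re\Theta(h(o))}.
\]
By Zorn's lemma, there is a minimal nonempty compact convex set
$E\subset E_0$ mapped into itself by every $T_h$.

Fix $h\in\mathcal F$. By the Schauder--Tychonoff theorem, $T_h$ has
a fixed point in $E$. Thus, for some $\lambda_h>0$, the set
\[
E_h=\{\Theta\in E:\Theta\circ h=\lambda_h\Theta\}
\]
is nonempty. It is compact and convex. Since the members of
$\mathcal F$ commute, it is mapped into itself by $T_{h'}$ for every
$h'\in\mathcal F$. Minimality gives $E_h=E$. Any element of $E$
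therefore has the required properties.
\end{proof}

\subsection{Approximate Abel functions}

\begin{proof}[Proof of Theorem~\ref{thm:approximate}]
If $\Lambda>1$, Theorem~\ref{thm:valiron} gives an exact solution.
Assume that $\Lambda=1$. After replacing $g$ by $\sqrt g$, we have
$\Re g\ge|g|/\sqrt2$, and hence $\Re g(f^m(o))\to\infty$. For every
$N\ge1$ and $s>1$,
\[
(s-1)\Re L_s(o)\ge s^{1-N}\inf_{m\ge N}\Re g(f^m(o)).
\]
It follows that $(s-1)\Re L_s(o)\to\infty$ as $s\downarrow1$. By
\eqref{eq:harnack},
\begin{equation}\label{eq:small-error}
\frac{g}{(s-1)L_s}\longrightarrow0
\quad\text{locally uniformly as }s\downarrow1 .
\end{equation}
Put $F_s=\log L_s/\log s$. By \eqref{eq:shift}, both $L_s$ and
$L_s-g$ take values in $\HH$, and
\[
F_s\circ f-F_s-1=\frac{\log(1-g/L_s)}{\log s},
\]
with the principal logarithm on the right. This tends to zero
locally uniformly by \eqref{eq:small-error}.

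Finally, let $f$ be a self-map of $\B^n$ without fixed points. By
the Denjoy--Wolff theorem for the ball \cite{Herve,MacCluer}, its
iterates converge to a point $\xi\in\partial\B^n$. The function
$g(x)=(1-\langle x,\xi\rangle)^{-1}$ satisfies the hypothesis.
\end{proof}

\section{A Parabolic Map without Abel Functions}\label{sec:example}

Throughout this section, $D$ is $\mathcal S^n$ or $\mathcal Q^n$,
and $f$ is given by \eqref{eq:map}. We write $z=(z_1,z')$, where
$z'$ is absent if $n=2$.

\subsection{The map and its real orbits}

\begin{lemma}\label{lem:self-map}
The map $f$ is a parabolic self-map of $D$, and its Jacobian
determinant is not identically zero.
\end{lemma}

\begin{proof}
Since $\sum a_j^{-2}<\infty$, the product in \eqref{eq:blaschke}
converges locally uniformly on $\HH$. It satisfies $|B|\le1$ and
vanishes exactly at the points $a_j^2$.

For $w\in\HH$ we have $\Re\sqrt w\ge\sqrt{\Re w}$. On either domain,
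$|z_1|<1+\sqrt{\Re w}$. Hence
\[
\Re\bigl((\sqrt w+1)^2+z_1\bigr)
\ge\Re w+2\sqrt{\Re w}+1-|z_1|>\Re w .
\]
Together with $|B|\le1$, this shows that $f$ maps $D$ into itself
and has no fixed point.

On the axis $\HH\times\{0\}$,
\begin{equation}\label{eq:axis}
f^m(t^2,0)=\bigl((t+m)^2,0\bigr)\qquad(t>0).
\end{equation}
For $o=(1,0)$ we obtain
$c_D(o,f^m(o))\le\rho(1,(m+1)^2)=\log(m+1)$. Thus $r(f)=0$. The
Jacobian determinant at $(w,0)$ is $(1+w^{-1/2})B(w)^{n-1}$.
\end{proof}

Put $I=[5/4,3/2]$. For $x\in I$, $0\le y\le1/2$ and $|z'|<1/2$, the
point $(x^2,y,z')$ belongs to $D$. Since $0\le B\le1$ on the
positive real axis, the first two coordinates of $f^m(x^2,y,z')$
have the form $(t_m^2,y_m)$, where $t_m>0$, $0\le y_m\le y$, and
\begin{equation}\label{eq:recursion}
t_0=x,\quad y_0=y,\qquad
t_{m+1}^2=(t_m+1)^2+y_m,\qquad y_{m+1}=B(t_m^2)\,y_m .
\end{equation}
These quantities are continuous in $(x,y)$ and independent of $z'$.
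The \emph{lead} of this orbit over the orbit of $(x^2,0)$ is
\[
\ell_m(x,y)=t_m-x-m .
\]
By \eqref{eq:recursion},
\[
\ell_{m+1}-\ell_m=t_{m+1}-t_m-1=\frac{y_m}{t_{m+1}+t_m+1}.
\]
In particular $1\le t_{m+1}-t_m\le2$. Therefore
\begin{equation}\label{eq:increments}
m+1\le t_m\le2(m+1),\qquad
\frac{y_m}{7(m+1)}\le\ell_{m+1}-\ell_m\le y .
\end{equation}

\subsection{Growth of the lead}

An orbit that passes the first $j$ zeros of $B$ at a definite
distance loses only a controlled factor in $y_m$. It then has time
to build up a large lead before reaching the next zero.

\begin{lemma}\label{lem:lead}
Put $N_j=\lfloor\sqrt{a_{j+1}}\rfloor$. For every $x\in I$ and
$m\ge N_j$,
\begin{equation}\label{eq:lead}
\ell_m\Bigl(x,\frac1{4a_j}\Bigr)\ge
R_j:=\frac{\exp(a_j^3-60a_j^2)}{56a_j}.
\end{equation}
In particular, this lower bound tends to infinity with $j$.
\end{lemma}

\begin{proof}
Write $a=a_j$, $A=a_{j+1}$, $N=N_j$ and $y=1/(4a)$. By
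\eqref{eq:blaschke}, we have $A\ge16$ and $a_{i+1}\ge2a_i$ for all
$i$. Hence
\begin{equation}\label{eq:lacunary}
\sum_{i\le j}a_i^2\le2a^2,\qquad \sum_{i>j}a_i^{-2}\le2A^{-2}.
\end{equation}
For distinct $\alpha,t>0$, put
\[
e(\alpha,t)=\log\frac{\alpha^2+t^2}{|\alpha^2-t^2|}.
\]
Then $-\log B(t^2)=2\sum_ie(a_i,t)$. The inequality
$\log(1+u)\le u$ gives
\begin{equation}\label{eq:factor}
0\le e(\alpha,t)\le
\frac{2\min\{\alpha,t\}^2}{|\alpha-t|\,(\alpha+t)}.
\end{equation}

We first estimate the factors with $i\le j$. If $m\le a$, then
\eqref{eq:increments} gives $0\le\ell_m\le1/4$. Thus
$t_m\in[m+5/4,m+7/4]$, and $t_m$ has distance at least $1/4$ from
every integer. If $m>a$, then $t_m\ge a+1$. In both cases,
\[
|t_m-a_i|\ge\tfrac14\qquad(i\le j).
\]
By \eqref{eq:factor}, it follows that $e(a_i,t_m)\le4a_i$ for every
$m$. We use this bound when $t_m\le2a_i$, which happens for at most
$2a_i$ values of $m$. When $t_m>2a_i$, inequality \eqref{eq:factor}
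gives $e(a_i,t_m)\le3a_i^2/t_m^2$. Since $\sum_mt_m^{-2}<2$,
\begin{equation}\label{eq:old-zeros}
\sum_{i\le j}\sum_{m\ge0}e(a_i,t_m)
\le\sum_{i\le j}(8a_i^2+6a_i^2)\le28a^2 .
\end{equation}

Next let $i>j$ and $m<N$. Then $t_m\le2\sqrt A\le a_i/2$, so
\eqref{eq:factor} gives
$e(a_i,t_m)\le3t_m^2/a_i^2\le12A/a_i^2$. By \eqref{eq:lacunary},
\begin{equation}\label{eq:new-zeros}
\sum_{i>j}\sum_{m<N}e(a_i,t_m)\le\frac{24}{\sqrt A}\le6\le2a^2 .
\end{equation}

Combining \eqref{eq:old-zeros} and \eqref{eq:new-zeros} with
\eqref{eq:recursion}, we obtain
\[
y_m=y\prod_{k<m}B(t_k^2)\ge\frac{e^{-60a^2}}{4a}\qquad(m\le N).
\]
Now \eqref{eq:increments} and \eqref{eq:blaschke} yield
\[
\ell_N\ge\frac{e^{-60a^2}}{28a}\sum_{m<N}\frac1{m+1}
\ge\frac{e^{-60a^2}}{28a}\log(N+1)
\ge\frac{e^{-60a^2}}{56a}\log A\ge R_j .
\]
The lead is nondecreasing in $m$, which proves \eqref{eq:lead}.
\end{proof}

\subsection{Merging of orbits}

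An orbit whose first coordinate hits a zero of $B$ lands on the
axis at the next step. Lemma~\ref{lem:lead} lets us prescribe when
this happens.

\begin{proposition}\label{prop:merging}
Let $x\in I$, and let $k\ge2$ be an integer. For all sufficiently
large $j$, there are real numbers
\[
0<\eta_j<\frac1{4a_j},\qquad k\le s_j\le k+\eta_j,
\]
and an integer $m_j\ge1$ such that
\begin{equation}\label{eq:merging}
f^{m_j}(x^2,\eta_j,z')=f^{m_j}(s_j^2,0)
\qquad(|z'|<1/2).
\end{equation}
\end{proposition}

\begin{proof}
Take $j$ so large that $R_j\ge k$ and $m:=a_{j+1}-k\ge N_j$. Regard
$t_m$ as a continuous function of $y$. At $y=0$ it equals
$x+m<a_{j+1}$, because $x<2\le k$. At $y=1/(4a_j)$,
Lemma~\ref{lem:lead} gives
\[
t_m\ge x+m+R_j>a_{j+1}.
\]
By the intermediate value theorem, $t_m=a_{j+1}$ for some
$y=\eta_j\in(0,1/(4a_j))$.

For this orbit $B(t_m^2)=0$. Hence
\[
f^{m+1}(x^2,\eta_j,z')=(t_{m+1}^2,0)\qquad(|z'|<1/2).
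\]
Put $m_j=m+1$ and $s_j=t_{m+1}-m_j$. By \eqref{eq:increments},
$0\le t_{m+1}-a_{j+1}-1\le\eta_j$, so $k\le s_j\le k+\eta_j$.
Equation \eqref{eq:axis} now gives \eqref{eq:merging}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
The first assertion is Lemma~\ref{lem:self-map}.

For (i), suppose that a locally bounded function $F$ satisfies
\eqref{eq:abel}. Fix $x\in I$, and let $C$ bound $|F|$ on the
compact set
\[
\{(x^2,y,0):0\le y\le1/2\}\cup\{(t^2,0):1\le t\le2\}\subset D .
\]
For an integer $k\ge2$, choose $\eta_j$ and $s_j$ as in
Proposition~\ref{prop:merging}. Equations \eqref{eq:merging} and
\eqref{eq:axis} give
\[
F(x^2,\eta_j,0)=F(s_j^2,0)=F\bigl((s_j-k+1)^2,0\bigr)+k-1 .
\]
Since $1\le s_j-k+1\le2$, we obtain $k-1\le2C$. This is impossible
for large $k$.

For (ii), we have $\sigma\circ f^m=\psi^m\circ\sigma$, and $\psi^m$
is injective. Apply Proposition~\ref{prop:merging} with $k=2$. For
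each $x\in I$, it gives positive numbers $\eta_j\to0$ and numbers
$s_j\to2$ such that
\begin{equation}\label{eq:sigma-merging}
\sigma(x^2,\eta_j,z')=\sigma(s_j^2,0)\qquad(|z'|<1/2).
\end{equation}
Put $p=\sigma(4,0)$. Taking $z'=0$ and letting $j\to\infty$ shows
that $\sigma(x^2,0)=p$ for every $x\in I$. By the identity theorem,
$\sigma=p$ on the whole axis $\HH\times\{0\}$.

The right side of \eqref{eq:sigma-merging} is therefore $p$. For
fixed $x\in I$ and $|z'|<1/2$, the holomorphic map
$z_1\mapsto\sigma(x^2,z_1,z')$ on the disc $|z_1|<1/2$ takes the
value $p$ at the nonzero points $\eta_j\to0$. Hence it is constant.
Applying the identity theorem in the variable $w$, we find that
$\sigma=p$ on the open set
\[
\{\Re w>1,\ |z_1|<1/2,\ |z'|<1/2\}\subset D .
\]
Since $D$ is connected, $\sigma$ is constant.
\end{proof}

\begin{remark}\label{rem:range}
The function $g(w,z)=w$ satisfies the hypothesis of
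Theorem~\ref{thm:approximate}, by \eqref{eq:axis}. Thus the constant
$1$ lies in the closure of the range of $F\mapsto F\circ f-F$ on
$\OO(D)$, but not in the range itself.
\end{remark}

\begin{remark}\label{rem:injective}
The proof relies on the fact that $f$ is not injective. We do not
know whether every \emph{injective} parabolic self-map of $\B^n$ has
an Abel function.
\end{remark}

\section{Convex and Symmetric Domains}\label{sec:applications}

\subsection{Hyperbolic maps}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
If $\Omega$ is convex, then $c_\Omega=k_\Omega$ by Lempert's theorem
\cite{Lempert,JarnickiPflug}. If $\Omega$ is strongly pseudoconvex,
then both $c_\Omega(o,x)$ and $k_\Omega(o,x)$ are asymptotic to
$-\frac12\log\operatorname{dist}(x,\partial\Omega)$ as
$x\to\partial\Omega$ \cite{Abate}. In both cases, for every
$\varepsilon>0$ there is $C_\varepsilon$ such that
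\[
c_\Omega(o,\cdot)\le k_\Omega(o,\cdot)
\le(1+\varepsilon)c_\Omega(o,\cdot)+C_\varepsilon .
\]
Hence $r=r(f)$, and Theorem~\ref{thm:valiron} gives a solution
$\Theta$ of \eqref{eq:valiron} with $\lambda=e^{2r}$. The Abel
function $F=\log\Theta/(2r)$ satisfies $|\Im F|<\pi/(4r)$.

Conversely, let $G$ be an Abel function with values in a horizontal
strip of width $W$. After adding a constant, we have
$|\Im G|<W/2$. Then $e^{\pi G/W}$ solves \eqref{eq:valiron} with
$\lambda=e^{\pi/W}$. Theorem~\ref{thm:valiron} gives
$W\ge\pi/(2r)$.

Suppose now that $\Omega$ is convex and that $f$ is an automorphism.
Since $F\circ f^k=F+k$, the action of $\Z$ is free and properly
discontinuous. The function
\[
c_\Omega(o,\cdot)=\sup_{g\in\PP_o}\rho(1,g)
\]
is a continuous supremum of plurisubharmonic functions, and so is
plurisubharmonic. It is an exhaustion, as one sees by applying
\eqref{eq:harnack} to the complex affine functions that define
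supporting half-spaces. Thus $v(x)=c_\Omega(o,x)+|x|^2$ is a
continuous strictly plurisubharmonic exhaustion of $\Omega$. As $f$
preserves $c_\Omega$ and $\Omega$ is bounded, there is $C>0$ with
$|v\circ f^k-v|\le C|k|$ for all $k\in\Z$. Define
\[
u=\sup_{k\in\Z}\bigl\{v\circ f^k-\Re\bigl((F+k)^2\bigr)\bigr\}.
\]
The $k$th term tends to $-\infty$ locally uniformly as
$|k|\to\infty$. Locally, $u$ is therefore a finite maximum, so it is
continuous and strictly plurisubharmonic. It is invariant under $f$.
Every orbit meets the set $\{0\le\Re F<1\}$, on which $u\ge v-1$.
Hence $u$ descends to an exhaustion of $\Omega/\langle f\rangle$. A
complex manifold with a continuous strictly plurisubharmonic
exhaustion is Stein \cite{Narasimhan}.
\end{proof}

\subsection{Bounded symmetric domains}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
For the disc, Abel functions exist by
\cite{Valiron,Pommerenke,BakerPommerenke}. Suppose that
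$\dim D\ge2$. If $D$ has rank one, it is a ball, and
Theorem~\ref{thm:counterexample} applies.

Otherwise, take $D$ in its Harish-Chandra realization. It is the
open unit ball of a complex norm. By the polydisc theorem, there is
a linear isometric embedding $\iota$ of $\C^2$, with the maximum
norm, into this normed space \cite{Wolf}. By the Hahn--Banach
theorem, the two coordinate functionals extend with norm one. They
define a holomorphic map $\pi:D\to\D^2$ with
$\pi\circ\iota=\operatorname{id}$.

Let $f$ be the self-map of $\D^2\simeq\mathcal Q^2$ in
Theorem~\ref{thm:counterexample}, and put
$h=\iota\circ f\circ\pi$. Since $\pi\circ h=f\circ\pi$, the map $h$
has no fixed point. Since $h\circ\iota=\iota\circ f$, an Abel
function $F$ for $h$ would give the Abel function $F\circ\iota$ for
$f$. Hence $h$ has none.
\end{proof}

\end{document}
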